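\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Mod-$2$ theta series of odd level: relations and reciprocals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $l$, we study the ring generated by the mod-$2$ theta series
$[i]=\sum_{n\equiv i \bmod l}q^{n^2}$. We prove that Monsky's quintic relations
present this ring exactly when $l$ is prime, which answers a question of his.
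We then determine which $2$-adic square-class components of $1/[r]$ lie in the
ring. This proves, for every odd prime $l$, the density-zero statement that
Monsky predicted and verified for $l\le 11$. We also disprove an asymptotic
formula conjectured by Cooper, Eichhorn and O'Bryant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns unary theta series modulo $2$, the equations they satisfy,
and the coefficients of their reciprocals. We begin with just enough notation
to state the problems.

Fix an odd integer $l=2m+1\ge 3$. For $i\in\ZZ/l\ZZ$ put
\[
[i]=[i]_l:=\sum_{n\in\ZZ,\ n\equiv i \bmod l}q^{n^2}\ \in\ \FF_2[[q]].
\]
Thus $[0]=1$ and $[-i]=[i]$. Let $S$ be the $\FF_2$-algebra generated by
$[1],\dots,[m]$. For $r$ prime to $l$, let $B([r])\subset\ZZ$ be the set of
exponents occurring in the Laurent series $1/[r]$.

The \emph{square class} of an integer $2^eu$ with $u$ odd is the progression
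$2^eu+2^{e+3}\ZZ$. Let $\EE_l$ be the finite set of negative integers that lie
in $B([r])$ for some $r$ prime to $l$. Following Monsky, call a square class
\emph{basic} if it meets $\EE_l$.

\subsection{Historical context}
The parity of the partition function is recorded by the reciprocal of a mod-$2$
theta series. It appears to be random. The sets $B([r])$ are close relatives in
which some structure is visible.

\begin{itemize}
\item[1976] Serre proves that almost all coefficients of a holomorphic modular
form of integral weight, with integer coefficients, are even \cite{Se}. This
applies to the elements of $S$, but not to $1/[r]$, which has a pole.

\item[2006] Cooper, Eichhorn and O'Bryant conjecture that $B([r])$ has density
zero. More precisely, they conjecture that its counting function is asymptotic
to a constant times $X/\log X$ \cite[Conjecture~1.1]{CEO}.

\item[2011] Monsky \cite{Mo} gives numerical evidence that $B([r])$ has positive
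density in the basic classes, and predicts that it has density zero outside
them. He proves the prediction for $l\le 11$. For $l=13$ and $15$ he proves it
apart from the class $48\bmod 128$. His method is to check, class by class and
mostly by computer, that a component of $1/[r]$ lies in $S$. For this he uses
the \emph{quintic theta relations}
\[
[i]^4[2j]+[j]^4[2i]+[2i][2j]+[i+j]^2[i-j]^2=0 .
\]
He notes that they generate all relations among the $[i]$ for $l=5,7$ but not
for $l=9$, and asks whether they do so for every prime $l$ \cite[\S5]{Mo}.
\end{itemize}

The recent preprint \cite{Ma} treats $2$-adic divisibility in half-integral
weight, with an application to overpartitions. We do not use it.

\subsection{Main results}
Let $x_1,\dots,x_m$ be variables. Extend the indices to $\ZZ/l\ZZ$ by $x_0=1$
and $x_{-i}=x_i$. Put
\[
R_{i,j}:=x_i^4x_{2j}+x_j^4x_{2i}+x_{2i}x_{2j}+x_{i+j}^2x_{i-j}^2,
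\qquad
A:=\FF_2[x_1,\dots,x_m]/(R_{i,j}:1\le j<i\le m).
\]
Our first theorem answers Monsky's question.

\begin{thma}[see Section~\ref{sec:structure}]\label{thmA}
The map $A\to S$ given by $x_i\mapsto[i]$ is an isomorphism if and only if $l$
is prime.
\end{thma}

For a set $\CC$ of integers, write
$p_\CC\big(\sum a_nq^n\big):=\sum_{n\in\CC}a_nq^n$. Let $\EE_l^+$ be the union
of the sets $\EE_d$ over the divisors $d>1$ of $l$.

\begin{thma}[see Section~\ref{sec:classes}]\label{thmB}
Let $l\ge3$ be odd, let $r$ be prime to $l$, and let $\CC$ be a square class.
Then
\[
p_\CC\big(1/[r]\big)\in S\quad\Longleftrightarrow\quad \CC\cap\EE_l^+=\varnothing .
\]
Consequently $B([r])$ has density zero outside the square classes that meet
$\EE_l^+$. In particular, Monsky's prediction holds for every odd prime $l$,
and for every odd $l\le19$.
\end{thma}

For some composite $l$, starting with $l=21$, the set $\EE_l^+$ meets a class
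that is not basic. We do not decide the prediction in such a class.
Theorem~\ref{thmB} shows that the corresponding component of $1/[r]$ is not in
$S$; see Section~\ref{sec:complements}.

Finally, density zero does not come at the conjectured rate.

\begin{thma}[see Section~\ref{sec:growth}]\label{thmC}
For $l=5,7,9$ and $r=m$ we have, for large $X$,
\[
\#\{n\le X:n\in B([r])\}\gg \frac{X\log\log X}{\log X}.
\]
Hence the asymptotic formula in \cite[Conjecture~1.1]{CEO} is false.
\end{thma}

Whether the whole of $B([r])$ has density zero remains open.

\subsection{Overview of proofs}
We study $\Spec A$ one point at a time. Away from finitely many
\emph{degenerate} points, its tangent spaces have dimension at most one. At a
degenerate point we write down $m$ branches, each parametrized by theta series,
and show that they account for the entire completed local ring
(Proposition~\ref{local}). At a sufficiently general point we recover an
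elliptic curve with a point of order $l$. Igusa's irreducibility theorem then
places the point on $\Spec S$ (Proposition~\ref{irred}). For prime $l$ these
facts make $A$ reduced and irreducible, which gives Theorem~\ref{thmA}.

For Theorem~\ref{thmB}, we show that $p_\CC(1/[r])$ is a rational function on
$\Spec S$. Its expansion along \emph{every} theta branch is obtained by applying
the same operator $p_\CC$ (Lemma~\ref{project}). We can therefore read off all
its poles.

\subsection{Comparison with earlier methods}
Removing a pole by restricting to suitable residue classes goes back to Serre's
treatment of the $j$-function in \cite{Se}. Treneer developed the idea modulo
odd primes \cite{Tr}. The decomposition of $[i]$ modulo $8$, and the plan of
proving density zero through membership in $S$, are Monsky's \cite{Mo}. He has
also discussed the singular points of $\Spec S$ on MathOverflow, and we claim no
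novelty for their shape. What we need is the local structure of $\Spec A$, which
could a priori be larger.

Recovering an elliptic curve from a recurrence follows the pattern of Ward's
theorem on elliptic divisibility sequences \cite{Wa}. The formulas that arise
are those for Kummer lines in characteristic $2$; see Gaudry and
Lubicz~\cite{GL}. The counting argument for Theorem~\ref{thmC} is standard
(compare \cite{BS}), and Monsky's computations would also supply its input.

\section{Definitions and notation}

\subsection{Points}
Let $k=\overline{\FF}_2$, let $\Lambda=\ZZ/l\ZZ$, and fix a primitive $l$th root
of unity $\zeta\in k$. A subscript $k$ denotes extension of scalars. The map
$k\otimes\FF_2((q))\to k((q))$ is injective. So $S_k$ is a subring of $k[[q]]$,
and $S_k\cap\FF_2((q))=S$.

The polynomial $R_{i,j}$ is symmetric in $i,j$ and even in each index. It is
zero if $j=0$ or $i=j$. Hence $R_{i,j}=0$ in $A$ for all $i,j\in\Lambda$. Put
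\[
y_i:=x_{2i}+x_i^4,\qquad z_{i,j}:=x_{i+j}x_{i-j}+x_i^2x_j^2 .
\]
Then
\begin{equation}\label{shape}
R_{i,j}=y_iy_j+z_{i,j}^2,\qquad \dd R_{i,j}=y_i\,\dd x_{2j}+y_j\,\dd x_{2i}.
\end{equation}

A \emph{point} is a common zero of the $R_{i,j}$ with coordinates in a field
containing $k$. It is \emph{degenerate} if every $y_i$ vanishes there. It is
\emph{primitive} if no $y_i$ with $i\neq0$ vanishes there.

By \eqref{shape}, the degenerate points are the even functions
$i\mapsto\xi_i$ on $\Lambda$ with $\xi_0=1$ and
\begin{equation}\label{degenerate}
\xi_{i+j}\xi_{i-j}=\xi_i^2\xi_j^2\qquad(i,j\in\Lambda).
\end{equation}
The support of such a function is a subgroup $d\Lambda$, with $d\mid l$. We call
$d$ the \emph{index} of $\xi$. Since $\xi_{2i}=\xi_i^4$ and $2$ has finite order
modulo $l$, there are only finitely many degenerate points, all defined over $k$.

At a nondegenerate $k$-point, some $y_i$ is nonzero. Then \eqref{shape}
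expresses every $\dd x_{2j}$ as a multiple of $\dd x_{2i}$. Therefore
\begin{equation}\label{tangent}
\text{the tangent space of $\Spec A_k$ at a nondegenerate $k$-point has dimension at most $1$.}
\end{equation}

\subsection{Elliptic curves}\label{ss:ell}
For $\Delta\ne0$ in a field of characteristic $2$, let $E_\Delta$ be the
elliptic curve $\yy^2+\xx\yy=\xx^3+\Delta$. Its $j$-invariant is $1/\Delta$.
The group law gives
\begin{equation}\label{grouplaw}
\xx(2P)=\xx(P)^2+\frac{\Delta}{\xx(P)^2},\qquad
\xx(P+Q)+\xx(P-Q)=\frac{\xx(P)\xx(Q)}{(\xx(P)+\xx(Q))^2}
\end{equation}
for nonzero points $P,Q$, whenever the denominators are nonzero.

The division polynomials of odd order are monic elements of
$\FF_2[\Delta][\xx]$. So is the factor $\Phi_l(\Delta,\xx)$ whose roots are the
$\xx$-coordinates of the points of exact order $l$. By a theorem of Igusa
\cite{Ig}, for transcendental $\Delta$ the Galois group of $\Phi_l$ over
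$k(\Delta)$ is $\mathrm{SL}_2(\ZZ/l\ZZ)/\pm1$, with its natural action. In
particular, $\Phi_l$ is irreducible over $k(\Delta)$.

\subsection{Modular forms}\label{ss:mf}
The series $[i]$ is the reduction of
$\sum_{n'\in\ZZ}\sum_{n\equiv i}q^{n^2+n'^2}$, a form of weight $1$ on
$\Gamma_1(4l^2)$. So every element of $S$ is the $q$-expansion of an element of
the finite module
\[
M:=\bigoplus_{w\le W}M_w\big(\Gamma_1(4l^2),\ZZ\big)\otimes\FF_2
\]
for some $W$. We use two facts, which Serre \cite{Se} derives from the Galois
representations of Deligne and Deligne--Serre.
\begin{itemize}
\item[(S1)] The exponents occurring in an element of $S$ form a set of density
zero. (This formulation is \cite[Theorem~3.3]{Mo}.)
\item[(S2)] For primes $p\nmid 2l$, the action of $T_p$ on $M$ depends only on
the Frobenius class of $p$ in a fixed finite Galois extension of $\mathbb Q$
unramified outside $2l$.
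\end{itemize}

\section{The local ring at a degenerate point}

\subsection{Theta branches}
Let $\xi$ be a degenerate point and let $a,b\in\ZZ$. For $i\in\Lambda$ put
\begin{equation}\label{branch}
\vartheta_i:=\sum_{n\in\ZZ}\zeta^{\,b(2ni+n^2a)}\,\xi_{i+na}\,q^{n^2}\ \in\ k[[q]].
\end{equation}
Replacing $n$ by $-n$ shows that $\vartheta_{-i}=\vartheta_i$ and
$\vartheta_0=1$. Below, the even and odd \emph{parts} of a series refer to the
parity of the exponents.

\begin{lemma}\label{branches}
The assignment $x_i\mapsto\vartheta_i$ defines a $k$-algebra map
$\psi=\psi_{\xi,a,b}\colon A_k\to k[[q]]$. It sends $y_i$ to the odd part of
$\vartheta_{2i}$.
\end{lemma}

\begin{proof}
Since $\xi_{2h}=\xi_h^4$, the terms of $\vartheta_{2i}$ with $n$ even add up to
$\vartheta_i^4$. So $y_i$ maps to the odd part of $\vartheta_{2i}$.

The even part of $\vartheta_{2i}\vartheta_{2j}$ is a sum over pairs
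$(n,n')=(u+v,u-v)$ with $u,v\in\ZZ$. We have $n^2+n'^2=2u^2+2v^2$ and
\[
4ni+4n'j+(n^2+n'^2)a=2\big(2u(i+j)+u^2a\big)+2\big(2v(i-j)+v^2a\big).
\]
By \eqref{degenerate} we also have
$\xi_{2i+na}\,\xi_{2j+n'a}=\xi_{i+j+ua}^2\,\xi_{i-j+va}^2$. Hence this even part
is $\vartheta_{i+j}^2\vartheta_{i-j}^2$.

It is also the product of the two even parts plus the product of the two odd
parts, which is the image of $x_i^4x_j^4+y_iy_j$. By \eqref{shape}, $R_{i,j}$
maps to zero.
\end{proof}

We call these maps \emph{theta branches}. Take $\xi$ to be the indicator
function of $\{0\}$ and $(a,b)=(-1,0)$. Then $\vartheta_i=[i]$, and the lemma is
\cite[Theorem~3.6]{Mo}, whose proof we have followed. Write $\varphi$ for this
branch and $\pp$ for its kernel, so that $A_k/\pp=S_k$.

For $i\ne0$ the odd part of $[2i]$ is nonzero, so the generic point of
$\Spec S_k$ is primitive. Thus $\Spec S_k$ has nondegenerate $k$-points. Since
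$[1]$ is not constant, \eqref{tangent} gives
\[
\dim S_k=1 .
\]

\subsection{The completion}
For $n\ge1$, let $D_n\subset k[[q]]^n$ be the ring of $n$-tuples whose constant
terms are all equal.

\begin{prop}\label{local}
Let $\xi$ be a degenerate point. There are $m$ nonconstant theta branches
$\psi_1,\dots,\psi_m$ of the form $\psi_{\xi,a,b}$ which together induce an
isomorphism from the completion of $A_k$ at $\xi$ to $D_m$.
\end{prop}

\begin{proof}
Let $d$ be the index of $\xi$. Let $(a,b)$ run over the $l$ pairs of integers
with $|a|<d/2$ and $|b|<l/(2d)$. Define functions on $\Lambda$ by
\[
\varepsilon^{a,b}(i):=\zeta^{\,b(2i+a)}\xi_{i+a}.
\]
The support of $\varepsilon^{a,b}$ is the coset $-a+d\Lambda$. For fixed $a$,
these functions are, up to scalars, one nowhere-zero function on that coset
multiplied by the distinct characters of $d\Lambda$. So the $\varepsilon^{a,b}$
are linearly independent.

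The constant term of $\psi_{\xi,a,b}(x_i)$ is $\xi_i$, and its coefficient of
$q$ is $\varepsilon^{a,b}(i)+\varepsilon^{-a,-b}(i)$. Choose one member of each
pair $\pm(a,b)\ne(0,0)$. This gives $m$ branches $\psi_\alpha$ whose tangent
vectors form a basis of the tangent space of $\mathbb A^m$ at $\xi$. Let
$u_1,\dots,u_m$ be the dual affine coordinates centred at $\xi$, so that
\[
\psi_\beta(u_\alpha)=\delta_{\alpha\beta}\,q+O(q^2).
\]

Both $y_i$ and $z_{i,j}$ vanish at $\xi$. By \eqref{shape}, the expansion of
$R_{i,j}$ at $\xi$ therefore begins with a quadratic form. This form is
$(x_{2i}-\xi_{2i})(x_{2j}-\xi_{2j})$ plus the square of a linear form. Squares
have no cross terms, so for $1\le j<i\le m$ we obtain $\binom m2$ linearly
independent quadratic forms. By Lemma~\ref{branches} they vanish on the $m$
tangent vectors. Hence they span the same space as the products
$u_\alpha u_\beta$ with $\alpha\ne\beta$.

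Let $\hat A$ be the completion, and filter $D_m$ by order of vanishing. We
obtain maps of graded rings
\[
k[u_1,\dots,u_m]/(u_\alpha u_\beta:\alpha\ne\beta)\longrightarrow
\operatorname{gr}\hat A\longrightarrow\operatorname{gr}D_m .
\]
The first is surjective and the composite is an isomorphism. So the second is an
isomorphism, and by completeness so is $\hat A\to D_m$.
\end{proof}

\section{Primitive points and elliptic curves}

\subsection{Addition formulas}
In this subsection $(x_i)$ denotes the coordinates of a point over an
algebraically closed field. Put $s_i:=y_i^{1/4}$, so that $s_0=0$,
$s_{-i}=s_i$, and
\begin{equation}\label{dupx}
x_{2i}=(x_i+s_i)^4 .
\end{equation}

\begin{lemma}\label{addition}
For all $i,j\in\Lambda$,
\begin{align}
x_{i+j}x_{i-j}&=(x_ix_j+s_is_j)^2,\label{add1}\\
s_{i+j}s_{i-j}&=(x_is_j+x_js_i)^2,\label{add2}\\
s_{2i}s_{2j}&=(x_{i+j}s_{i-j}+x_{i-j}s_{i+j})^2,\label{add3}\\
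s_{2i+2j}\,s_{2i}\,x_j^2s_j^2&=s_{2i+2j}\,s_{2j}\,x_i^2s_i^2.\label{add4}
\end{align}
Moreover, $x_j=0$ implies $s_j=0$.
\end{lemma}

\begin{proof}
Equation \eqref{add1} is the square root of $R_{i,j}=0$. Apply it to the pair
$(i+j,i-j)$ and use \eqref{dupx}. This gives
\[
x_{i+j}x_{i-j}+s_{i+j}s_{i-j}=(x_i+s_i)^2(x_j+s_j)^2 ,
\]
and adding \eqref{add1} gives \eqref{add2}. Equation \eqref{add3} is
\eqref{add2} for the pair $(i+j,i-j)$.

Put $h=i+j$. Using \eqref{add3}, and then \eqref{add1} and \eqref{add2}, all for
the pair $(h,i)$, we find
\begin{align*}
s_{2h}s_{2i}\,x_j^2s_j^2
&=\big(s_j^2\,x_{h+i}x_j+x_j^2\,s_{h+i}s_j\big)^2\\
&=\big(x_hx_is_j+x_hx_js_i+x_ix_js_h+s_hs_is_j\big)^4 .
\end{align*}
The last expression is symmetric in $i$ and $j$, which proves \eqref{add4}.

Finally, suppose that $x_j=0$ and $s_j\ne0$. By \eqref{add1}, $x_{i-j}=0$
implies $s_i=0$. By \eqref{add2}, $s_i=0$ implies $x_{i+j}=0$. So $x$ vanishes
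at all odd multiples of $j$. One of these is $lj=0$, contradicting $x_0=1$.
\end{proof}

Now suppose that the point is primitive. Then no $x_i$ vanishes. By
\eqref{add4}, there is a nonzero $\gamma$, independent of $i$, such that
\begin{equation}\label{dups}
\gamma\,s_{2i}=x_i^2s_i^2\qquad(i\in\Lambda).
\end{equation}
Put $\Delta:=\gamma^4$, and put $\eta_i:=\gamma x_i/s_i$ for $i\ne0$.

\begin{lemma}\label{curve}
Let $(x_i)$ be a primitive point.
\begin{enumerate}
\item There is a point $P$ of exact order $l$ on $E_\Delta$ with
$\xx(iP)=\eta_i$ for all $i\ne0$.
\item If $(x_i')$ is a primitive point with the same $\Delta$ and $\eta_1$, then
$x_i=\lambda^{i^2}x_i'$ for some $\lambda$ with $\lambda^l=1$.
\item All the $x_i$ are algebraic over $k(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equations \eqref{dupx} and \eqref{dups} give
$\eta_{2i}=\eta_i^2+\Delta/\eta_i^2$. Suppose that $i$, $j$ and $i\pm j$ are
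nonzero. Then $\eta_i\ne\eta_j$ by \eqref{add2}. By \eqref{add2}, \eqref{add3}
and \eqref{dups},
\[
\eta_{i+j}+\eta_{i-j}
=\frac{\gamma\sqrt{s_{2i}s_{2j}}}{s_{i+j}s_{i-j}}
=\frac{x_is_ix_js_j}{(x_is_j+x_js_i)^2}
=\frac{\eta_i\eta_j}{(\eta_i+\eta_j)^2}.
\]
Choose $P$ with $\xx(P)=\eta_1$. Comparing with \eqref{grouplaw}, we see by
induction that $iP\ne O$ and $\xx(iP)=\eta_i$ for $1\le i\le l-1$. Since
$\eta_m=\eta_{m+1}$, we have $lP=O$.

(2) The two points have the same $\gamma$, and by (1) the same $\eta_i$ for
every $i$. Both satisfy
\[
s_2=\gamma^{-3}\eta_1^2s_1^4,\qquad
s_{i+1}s_{i-1}=\gamma^{-2}(\eta_i+\eta_1)^2s_i^2s_1^2\quad(2\le i\le l-2).
\]
Put $\lambda=s_1/s_1'$. Induction gives $s_i=\lambda^{i^2}s_i'$, and hence
$x_i=\lambda^{i^2}x_i'$, for $1\le i\le l-1$. Comparing $i=m$ with $i=m+1$ gives
$\lambda^l=1$.

(3) The elements $\gamma$ and $\eta_i$ are algebraic over $k(\Delta)$, and
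$s_{2i}=\gamma^{-3}\eta_i^2s_i^4$. Take $n\ge1$ with $2^n\equiv1\bmod l$. Then
$s_i^{4^n-1}$ is algebraic over $k(\Delta)$ for $i\ne0$. So are $s_i$ and $x_i$.
\end{proof}

\subsection{The primitive locus is irreducible}
Let $\Omega$ be an algebraic closure of the fraction field of $S_k$. In the next
two proofs, $x_i,s_i,\gamma,\Delta,\eta_i\in\Omega$ are the quantities attached
to the generic point $([i])_i$. Given a valuation $v$ of $\Omega$, put
\[
\mu_i:=\min\big(v(x_i),v(s_i)\big)\qquad(i\ne0).
\]

\begin{prop}\label{irred}
Every primitive point lies on $\Spec S_k$.
\end{prop}

\begin{proof}
The primitive locus is open in $\Spec A_k$, and its $k$-points are dense in it.
So it suffices to treat a primitive $k$-point $\xi$. Let $\Delta^\circ$ and
$\eta_1^\circ$ be its invariants.

Since $[1]\notin k$, Lemma~\ref{curve}(3) shows that $\Delta$ is transcendental
over $k$. By Lemma~\ref{curve}(1) and Igusa's theorem,
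$k[\Delta,\eta_1]\cong k[\Delta,\xx]/(\Phi_l)$. Also
$\Phi_l(\Delta^\circ,\eta_1^\circ)=0$. So there is a $k$-algebra map
$k[\Delta,\eta_1]\to k$ sending $(\Delta,\eta_1)$ to
$(\Delta^\circ,\eta_1^\circ)$. Extend it to a $k$-valued place of $\Omega$, with
valuation $v$. Then $v(\gamma)=0$.

Equations \eqref{dupx} and \eqref{dups} now give $\mu_{2i}=4\mu_i$. Indeed, both
$v(x_{2i})$ and $v(s_{2i})$ are at least $4\mu_i$. The first equals $4\mu_i$ if
$v(x_i)\ne v(s_i)$, and the second does if $v(x_i)=v(s_i)$. As $2$ has finite
order modulo $l$, every $\mu_i$ is zero.

Each $\eta_i$ is integral over $k[\Delta]$, so $v(x_i)\ge v(s_i)$. Thus
$v(s_i)=0$ and $v(x_i)\ge0$ for all $i\ne0$. The generic point therefore reduces
to a primitive $k$-point $\xi'$ of $\Spec S_k$ with invariants
$\Delta^\circ,\eta_1^\circ$.

By Lemma~\ref{curve}(2), $\xi_i=\lambda^{i^2}\xi_i'$ with $\lambda^l=1$. The
substitution $q\mapsto\lambda q$ is an automorphism of $S_k$ which multiplies
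$[i]$ by $\lambda^{i^2}$. So $\xi$ lies on $\Spec S_k$ as well.
\end{proof}

\begin{lemma}\label{zeros}
A $k$-point of $\Spec S_k$ at which some $x_r$ vanishes is degenerate.
\end{lemma}

\begin{proof}
Let $v$ be a valuation of $\Omega$ centred at the point. By the last assertion
of Lemma~\ref{addition}, $\mu_r>0$. Suppose that $v(\gamma)\le0$. Then
\eqref{dupx} and \eqref{dups} give $\mu_{2i}\ge4\mu_i$ for all $i\ne0$. So
$\mu_r\ge4^n\mu_r$ for some $n\ge1$, which is impossible.

Hence $v(\gamma)>0$. By \eqref{dups}, every $x_is_i$ vanishes at the point. By
Lemma~\ref{addition} again, so does every $s_i$.
\end{proof}

\section{Structure of $S$ for prime $l$}\label{sec:structure}

\begin{lemma}\label{dichotomy}
If $l$ is prime, then every $k$-point is degenerate or primitive.
\end{lemma}

\begin{proof}
Suppose that $s_j=0$ for some $j\ne0$. We show that the point is degenerate.

First let $x_j\ne0$. Then \eqref{add2} reads $s_{i+j}s_{i-j}=x_j^2s_i^2$. So
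$s_{i-j}=0$ implies $s_i=0$. Since $j$ generates $\Lambda$, all the $s_i$ vanish.

Now let $x_j=0$. If $x_i=0$ for all $i\ne0$, the point is degenerate. Otherwise
there is an $h\ne0$ with $x_{2h}\ne0$, and then $x_h\ne s_h$ by \eqref{dupx}.
Suppose that $x_{i-h}=s_{i-h}=0$. Equations \eqref{add1} and \eqref{add2} give
\[
x_ix_h+s_is_h=0=x_is_h+s_ix_h .
\]
This system has determinant $(x_h+s_h)^2\ne0$, so $x_i=s_i=0$. Starting from $j$
and adding $h$ repeatedly, we reach $x_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may extend scalars to $k$. So we must show that $\pp=0$ exactly when $l$ is
prime.

Let $l$ be prime. By Lemma~\ref{dichotomy} and Proposition~\ref{irred}, every
nondegenerate $k$-point lies on $\Spec S_k$. The degenerate points are finite in
number, and by Proposition~\ref{local} none is isolated. So they lie on
$\Spec S_k$ too. Hence $\pp$ is the nilradical of $A_k$, and $A_k$ has dimension
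$1$ at every closed point.

At a nondegenerate $k$-point, \eqref{tangent} shows that $A_k$ is regular. At a
degenerate point it is reduced, by Proposition~\ref{local}. So $A_k$ is reduced
and $\pp=0$.

Now let $l$ have a divisor $d$ with $1<d<l$. The assignment
$x_i\mapsto[i\bmod d]_d$ respects the quintic relations. It defines a
nonconstant map $A_k\to k[[q]]$ that kills $y_d$. If $\pp$ were zero, then $A_k$
would be a domain of dimension $1$, and this map would be injective. But
$\varphi(y_d)\ne0$.
\end{proof}

\section{Square-class components of $1/[r]$}\label{sec:classes}

We return to arbitrary odd $l$, and fix $r$ prime to $l$. Any theta branch
$\psi$ with $\psi(x_r)\ne0$ extends to a map $A_k[1/x_r]\to k((q))$.

\subsection{One formula for all branches}

\begin{lemma}\label{project}
Let $F\in A_k[1/x_r]$ and let $\CC$ be a square class. There is an element
$F_\CC\in A_k[1/x_r]$ such that
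\[
\psi(F_\CC)=p_\CC\big(\psi(F)\big)
\]
for every theta branch $\psi$ with $\psi(x_r)\ne0$.
\end{lemma}

\begin{proof}
Call a map $L\colon k((q))\to k((q))$ \emph{admissible} if for every $F$ there
is an $F'$ with $\psi(F')=L(\psi(F))$ for all such $\psi$. Squaring is
admissible, and so is a composite of admissible maps. Put
$U\big(\sum a_nq^n\big):=\sum\sqrt{a_{2n}}\,q^n$. If $\CC$ is the class of
$2^eu$ with $u$ odd, then
\[
p_\CC(f)=\big(p_{u+8\ZZ}(U^ef)\big)^{2^e}.
\]
It therefore suffices to show that $p_{u+8\ZZ}$ and $U$ are admissible. Write
$F=f/x_r^{8n}$ with $f\in A_k$.

We have $x_{4i}=x_i^{16}+y_i^4+y_{2i}$. By Lemma~\ref{branches}, each
$\psi(y_i)$ is supported on odd squares. So under every $\psi$ the three terms
are supported on the classes $0$, $4$ and $1$ modulo $8$, respectively.
Expanding, we can write $f=\sum_{j\bmod 8}f_j$, where $\psi(f_j)$ is supported
on $j+8\ZZ$ for every $\psi$. Since $\psi(x_r)^{8n}$ is a series in $q^8$, the
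element $F'=f_u/x_r^{8n}$ works for $p_{u+8\ZZ}$.

Next, $x_{2i}=x_i^4+y_i$, and $y_iy_j=z_{i,j}^2$ in $A$. As $k$ is perfect, we
can write $f=g^2+\sum_i g_i^2y_i$ with $g,g_i\in A_k$. Under every $\psi$ the
first term gives the even part and the sum gives the odd part. So
$F'=g/x_r^{4n}$ works for $U$.
\end{proof}

\subsection{Polar exponents}
For odd $d>1$ and $0<t<d/2$ with $t$ prime to $d$, put
\[
\EE_{d,t}:=\{-t^2+jd(d-2t):j\ge0\}\cap\ZZ_{<0}.
\]

\begin{lemma}\label{polar}
Let $\vartheta=\sum_{n\equiv t\bmod d}c_nq^{n^2}$, with every $c_n\in k^\times$.
The set of negative exponents occurring in $1/\vartheta$ is $\EE_{d,t}$. In
particular, $\EE_d=\bigcup_t\EE_{d,t}$.
\end{lemma}

\begin{proof}
The absolute values of the integers $n\equiv t\bmod d$ are distinct. The three
smallest are $t$, $d-t$ and $d+t$. So
\[
\vartheta=c\,q^{t^2}\big(1+c'q^{d(d-2t)}+O(q^{d(d+2t)})\big)
\qquad\text{with } cc'\ne0 .
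\]
Since $d(d+2t)>t^2$, the claim follows by expanding a geometric series.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Lemma~\ref{project} to $F=1/x_r$, and put
\[
f:=\varphi(F_\CC)=p_\CC(1/[r])\in S_k\big[1/[r]\big].
\]
Since $f$ has coefficients in $\FF_2$, it lies in $S$ if and only if it lies in
$S_k$.

\emph{Suppose that $\CC\cap\EE_l^+=\varnothing$.} We must show that $f$ lies in
the local ring $\mathcal O$ of $S_k$ at each $k$-point $\xi$ with $\xi_r=0$. By
Lemma~\ref{zeros}, $\xi$ is degenerate. Its index $d$ exceeds $1$, because
$\xi_r=0$.

The completion $\hat{\mathcal O}$ is reduced of pure dimension $1$, since
$\mathcal O$ is a local ring of an integral curve over $k$. It is a quotient of
the ring $D_m$ of Proposition~\ref{local}. So it is identified with $D_{m'}$ by
$m'$ of the branches $\psi_\alpha$, namely those that kill $\pp$. Each of these
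is injective on $S_k$, since it is nonconstant and $\dim S_k=1$.

Let $\psi=\psi_{\xi,a,b}$ be one of them. In the sum \eqref{branch} for
$\psi(x_r)$, the $n$th term is nonzero exactly when $r+na\equiv0\bmod d$. Such
$n$ exist because $\psi(x_r)\ne0$. As $r$ is prime to $d$, they form a single
residue class prime to $d$. Replacing $n$ by $-n$ if necessary, we may apply
Lemma~\ref{polar}. It shows that the negative exponents of $1/\psi(x_r)$ lie in
$\EE_d$. Since $\CC$ misses $\EE_d\cup\{0\}$, we obtain
\[
\psi(F_\CC)=p_\CC\big(1/\psi(x_r)\big)\in q\,k[[q]] .
\]
This holds on all $m'$ branches, so $f\in\hat{\mathcal O}$. Also $f$ lies in the
fraction field of $\mathcal O$. By faithful flatness, $f\in\mathcal O$.

\emph{Suppose that $\CC$ meets $\EE_{d,t}$, with $d\mid l$.} Define a degenerate
point $\xi$ of index $d$ by $\xi_{dh}=\zeta^{dh^2}$. Choose $a$ prime to $l$
with $r+ta\equiv0\bmod d$, and let $\psi=\psi_{\xi,a,0}$.

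We claim that $\psi(y_j)\ne0$ for all $j\ne0$. For odd $n>0$, the coefficient of
$q^{n^2}$ in $\psi(y_j)$ is $\xi_{2j+na}+\xi_{2j-na}$. If $j\notin d\Lambda$,
choose an odd $n$ with $2j+na\in d\Lambda$. Then only the first term is nonzero.
If $j\in d\Lambda$, take $n=d$. Then both terms are nonzero, and their ratio is
$\zeta^{8aj}\ne1$. This proves the claim.

So $\psi$ is a primitive point with values in $k((q))$. By
Proposition~\ref{irred} it factors through $S_k$. If $f$ were in $S_k$, then
$\psi(F_\CC)$ would be in $k[[q]]$. But
$\psi(F_\CC)=p_\CC(1/\psi(x_r))$ has a pole, by Lemma~\ref{polar}.

\emph{Density.} Let $B'$ be the part of $B([r])$ outside the classes that meet
$\EE_l^+$. For any $e$, the integers not divisible by $2^e$ make up finitely
many square classes. The set $B'$ has density zero in each of them, by the first
part and (S1). So $B'$ has upper density at most $2^{-e}$ for every $e$.

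Finally, $\EE_l^+=\EE_l$ when $l$ is prime. The same holds for $l=9$ and $15$,
because $\EE_3=\{-1\}$ and $\EE_5=\{-1,-4\}$, while $\EE_9$ and $\EE_{15}$ both
contain $-1$ and $-4$.
\end{proof}

\section{Growth of $B([r])$ for $l=5,7,9$}\label{sec:growth}

\begin{lemma}\label{twoprimes}
Let $f=\sum a_n(f)q^n\in S$. Suppose that $a_{2^ep_1p_2}(f)=1$ for some $e\ge0$
and some distinct primes $p_1,p_2\nmid2l$. Then
\[
\#\{n\le X:a_n(f)=1\}\gg X\log\log X/\log X .
\]
\end{lemma}

\begin{proof}
Lift $f$ to an element $\tilde f$ of the module $M$ of \S\ref{ss:mf}. For
$i=1,2$, let $\mathcal P_i$ be the set of primes $p\nmid2l$ with $T_p=T_{p_i}$
on $M$. By (S2) and the Chebotarev density theorem, $\mathcal P_i$ has positive
density. For distinct $p\in\mathcal P_1$ and $p'\in\mathcal P_2$,
\[
a_{2^epp'}(f)=a_{2^e}(T_pT_{p'}\tilde f)=a_{2^e}(T_{p_1}T_{p_2}\tilde f)=1 .
\]
The number of such pairs with $p<X^{1/3}<p'\le X/(2^ep)$ is
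\[
\gg\sum_{p\in\mathcal P_1,\ p<X^{1/3}}\frac{X}{p\log X}
\gg\frac{X\log\log X}{\log X}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have
\begin{equation}\label{top}
[m]=q^{m^2}\sum_{n\in\ZZ}q^{\,l(ln^2-(l-1)n)}
=q^{m^2}\big(1+q^l+O(q^{l(2l-1)})\big).
\end{equation}
So $B([m])$ contains $-m^2+jl$ for $0\le j\le2l-2$. In particular it contains
the integer $n$ in the following table.
\[
\begin{array}{c|c|c|c}
l&j&n=-m^2+jl&\EE_l^+\\ \hline
5&5&21=3\cdot7&\{-1,-4\}\\
7&6&33=3\cdot11&\{-1,-2,-4,-9\}\\
9&14&110=2\cdot5\cdot11&\{-1,-4,-7,-16\}
\end{array}
\]
In each case the square class $\CC$ of $n$ misses $\EE_l^+$. By
Theorem~\ref{thmB}, $p_\CC(1/[m])\in S$. Lemma~\ref{twoprimes} gives the lower
bound.

By \eqref{top}, the set $\{(n+m^2)/l:n\in B([m])\}$ is the reciprocal of the set
called $\Theta(1,2l)$ in \cite{CEO}. Conjecture~1.1 there asserts that its
counting function is asymptotic to a constant times $X/\log X$. The lower bound
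contradicts this.
\end{proof}

\section{Complements and questions}\label{sec:complements}

\subsection{Level $21$}
Lemma~\ref{polar} gives
\[
\EE_{21}=\{-1,-4,-16,-25,-37,-58,-64,-79,-100\}.
\]
So the square class $\CC=14+16\ZZ$ is not basic for $l=21$. However, it contains
$-2\in\EE_7$. By Theorem~\ref{thmB}, $p_\CC(1/[r]_{21})$ is not in $S$ for any
$r$ prime to $21$. This series has no pole at $q=0$, but it has one along a
theta branch through a point of index $7$. We therefore expect that, for
composite $l$, the set $\EE_l$ in Monsky's prediction should be replaced by
$\EE_l^+$. We have not proved that the replacement is necessary for density
zero.

\subsection{Open questions}
\begin{enumerate}
\item Does $B([r])$ have positive density in every square class that meets
$\EE_l^+$? In the basic classes, Monsky's data suggest relative density
$1/(2l)$. The question appears comparable to proving that the partition function
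is odd a positive proportion of the time.
\item For composite $l$, which relations must be added to the $R_{i,j}$ to
present $S$?
\item Does the lower bound of Theorem~\ref{thmC} hold for every odd $l\ge5$ and
every $r$ prime to $l$?
\end{enumerate}

\end{document}
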